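\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\title[An elementary counterexample to the Cantelli conjecture]{An elementary counterexample to the Cantelli conjecture through fast oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kleptsyn and Kurtzmann that $X+\varphi(X)\cdot Y$ can be Gaussian for independent standard Gaussian variables $X,Y$ and a nonconstant positive function $\varphi$. In our example, $\varphi(X)^2$ is uniformly distributed on $(0,2)$.

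We write down an explicit solution in which $\varphi(X)^2$ is replaced by a random variable, and then remove the extra randomness by adding fast oscillations to a density. The proof needs only integration by parts, the Riemann--Lebesgue lemma and the completeness of $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the Cantelli conjecture}
The following statement grew out of a question asked by Cantelli.

\begin{conjecture}
If $X,Y\sim\mN(0,1)$ are independent, $\varphi\colon\R\to\R_+$ is measurable and $X+\varphi(X)\cdot Y$ is Gaussian, then $\varphi$ is constant almost everywhere.
\end{conjecture}

Tortorici, Tricomi, and Letac and Malliavin found constraints on such a function $\varphi$, and Dudley listed the question as an open problem; references are given in \cite[Section~1.1]{KK}. De Meyer, Roynette, Vallois and Yor \cite[Section~6]{DRVY} solved a randomized version. From a bounded nonconstant stopping time at which a Brownian motion has a Gaussian law, they obtained a Gaussian sum $X+ZY$ in which $Z$ is nonconstant, but is not a function of $X$.

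The conjecture was disproved by Kleptsyn and Kurtzmann \cite{KK}. They stop a part of the Brownian paths at a fixed time on a fat Cantor set, and the remaining paths on a Root barrier \cite{Root}. Most of their work goes into showing that this barrier is continuous and bounded, by a discretization, a compactness argument and estimates at infinity. Bayraktar and Bernhardt \cite{BB} later gave a short proof that a Root barrier is continuous and finite when the target law is atomless with a density locally bounded away from zero. The target in \cite{KK} does not satisfy this hypothesis, since its density vanishes on the Cantor set.

The proof below uses neither Brownian motion nor a free boundary problem. Section~\ref{s:construction} gives an explicit randomized solution and deduces the theorem from a single perturbation statement, Proposition~\ref{p:step}. That proposition is proved in Section~\ref{s:tools}.

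\subsection{Result for the Cantelli conjecture}
We prove the main theorem of \cite{KK}, namely its Theorem~1.1, in the following more precise form.

\begin{theorem}\label{t:main}
There is a Borel function $\varphi\colon\R\to(0,\sqrt2)$ such that, for independent $X,Y\sim\mN(0,1)$,
\[
X+\varphi(X)\cdot Y\sim\mN(0,2)
\]
and $\varphi(X)^2$ is uniformly distributed on $(0,2)$. In particular, $\varphi$ is not almost everywhere constant.
\end{theorem}

The function built in \cite{KK} is pieced together from two continuous functions. We claim no such regularity for ours, and we do not address the question, raised in \cite{KK}, of whether the conjecture holds for continuous $\varphi$.

\subsection{Convex integration: Historical context}
Our scheme is an instance of convex integration, which goes back to Nash \cite{Nash}. One solves a relaxed problem, then adds localized oscillations that respect the linear constraints and whose size is bounded below in terms of the remaining defect. We borrow this pattern from the work of De Lellis and Sz\'ekelyhidi on the Euler equations \cite{DS1,DS2}.

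Two further ingredients have precedents. It is known that the adjoint heat operator, applied to a test function, gives a perturbation of the mixing measure that leaves a Gaussian mixture unchanged; see Nguyen and Nguyen \cite{NN} for a systematic study. The amplitude of our oscillations is a centered linear tilt of a conditional law, as in Eldan's stochastic localization \cite{Eldan}, with $\cos(Nx)$ in place of the noise. To our knowledge, these ideas have not been applied to Cantelli's question before. No result from the papers cited above is used in the proof.

\section{Construction}\label{s:construction}

We write $p_s(x)=(2\pi s)^{-1/2}e^{-x^2/(2s)}$ and $\gamma=p_1(x)\dd x$. The norm and the scalar product of the real space $L^2(\gamma)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

\subsection{Construction: First step}
Let $Y\sim\mN(0,1)$ be independent of a pair $(X,V)$ with $V\ge0$. Conditioning on the pair gives
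\begin{equation}\label{eq:char}
\E\, e^{i\xi(X+\sqrt V\,Y)}=\E\, e^{i\xi X-\xi^2V/2},\qquad \xi\in\R.
\end{equation}
We want the right-hand side to equal $e^{-\xi^2}$, with $X\sim\mN(0,1)$ and $V$ a function of $X$. We first drop the last requirement and let the pair have a density on the open set
\[
\Omega=\{(x,v)\in\R^2:\ x\ne0,\ 0<v<2,\ v\neq1\}.
\]
Functions on $\Omega$ are extended by zero to $\R^2$.

\begin{definition}
A function $\rho$ that is smooth and strictly positive on $\Omega$ is an \emph{admissible density} if:
\begin{enumerate}
\item[(i)] $\int\rho(x,v)\dd v=p_1(x)$ for all $x\ne0$;
\item[(ii)] $\int\rho(x,v)\dd x=\frac12$ for all $v\in(0,1)\cup(1,2)$;
\item[(iii)] $\iint e^{i\xi x-\xi^2v/2}\rho(x,v)\dd x\dd v=e^{-\xi^2}$ for all $\xi\in\R$.
\end{enumerate}
\end{definition}

For a pair $(X,V)$ with density $\rho$, these conditions say that $X\sim\mN(0,1)$, that $V$ is uniform on $(0,2)$ and that $X+\sqrt V\,Y\sim\mN(0,2)$.

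\begin{lemma}\label{l:start}
The following function on $\Omega$ is an admissible density:
\[
\rho_0(x,v)=
\begin{cases}
\dfrac{x^2}{2v}\,p_v(x), & 0<v<1,\\[8pt]
\dfrac12\,p_{2-v}(x), & 1<v<2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Smoothness, positivity and (ii) are clear. Substituting $s=v$ on $(0,1)$ and $s=2-v$ on $(1,2)$, we get (i):
\[
\int\rho_0(x,v)\dd v=\int_0^1\Bigl(\frac{x^2}{2s}+\frac12\Bigr)p_s(x)\dd s
=\int_0^1\partial_s\bigl(s\,p_s(x)\bigr)\dd s=p_1(x).
\]
Since $\int e^{i\xi x}x^2p_v(x)\dd x=v(1-v\xi^2)e^{-v\xi^2/2}$, the integral in (iii) equals
\[
\frac12\int_0^1(1-v\xi^2)e^{-v\xi^2}\dd v+\frac12\int_1^2e^{-\xi^2}\dd v
=\frac12\Bigl[ve^{-v\xi^2}\Bigr]_{v=0}^{v=1}+\frac12e^{-\xi^2}=e^{-\xi^2}.\qedhere
\]
\end{proof}

\subsection{Construction: Second step}
It remains to make $V$ a function of $X$. For an admissible density $\rho$, put
\[
m_\rho(x)=\frac1{p_1(x)}\int v\,\rho(x,v)\dd v,\qquad
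\Delta(\rho)=\iint\bigl(v-m_\rho(x)\bigr)^2\rho(x,v)\dd x\dd v.
\]
Thus $m_\rho(X)=\E[V\mid X]$ takes its values in $[0,2]$, and $\Delta(\rho)=\E\operatorname{Var}(V\mid X)$ measures the randomness still to be removed. The next proposition says that $m_\rho$ can be moved by a fixed fraction of $\Delta(\rho)$, in a direction almost orthogonal to any finitely many given ones.

\begin{proposition}\label{p:step}
For every admissible density $\rho$, there are admissible densities $\rho^{N}$, defined for all large integers $N$, such that the functions $h^{N}=m_{\rho^{N}}-m_\rho$ satisfy
\[
\|h^{N}\|\ge\frac{\Delta(\rho)}{12}
\qquad\text{and}\qquad
\lim_{N\to\infty}\langle h^{N},f\rangle=0\quad\text{for all } f\in L^2(\gamma).
\]
\end{proposition}

We postpone its proof to Section~\ref{s:tools} and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Start from $\rho_0$ and apply Proposition~\ref{p:step} repeatedly, each time with $N$ large enough. This gives admissible densities $\rho_0,\rho_1,\rho_2,\dots$ such that $m_n=m_{\rho_n}$ and $h_n=m_{n+1}-m_n$ satisfy
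\[
\|h_n\|\ge\frac{\Delta(\rho_n)}{12},\qquad \sum_{k<n}|\langle h_n,h_k\rangle|\le2^{-n}.
\]
For $j<l$, expanding the square of $m_l-m_j=h_j+\dots+h_{l-1}$ yields
\begin{equation}\label{eq:pyth}
\Bigl|\,\|m_l-m_j\|^2-\sum_{n=j}^{l-1}\|h_n\|^2\Bigr|\le2\sum_{n\ge j}2^{-n}=2^{2-j}.
\end{equation}
As $\|m_l-m_0\|\le2$, the case $j=0$ shows that $\sum_n\|h_n\|^2\le8$. Hence $\Delta(\rho_n)\to0$. By \eqref{eq:pyth} again, $(m_n)$ is a Cauchy sequence in $L^2(\gamma)$. Let $m$ be a Borel version of its limit.

Let $(X_n,V_n)$ have density $\rho_n$. Since $X_n\sim\gamma$,
\[
\varepsilon_n:=\E\,|V_n-m(X_n)|\le\Delta(\rho_n)^{1/2}+\|m_n-m\|\longrightarrow0.
\]
Each $V_n$ is uniform on $(0,2)$, and each $m(X_n)$ has the law of $m(X)$. So $m(X)$ is uniform on $(0,2)$. After changing $m$ on a null set, we have $0<m<2$ everywhere, and we put $\varphi=\sqrt m$.

Finally, the function $v\mapsto e^{-\xi^2v/2}$ is $\frac{\xi^2}{2}$-Lipschitz on $\R_+$. By \eqref{eq:char} and (iii), for every $\xi$ and every $n$,
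\[
\bigl|\E\,e^{i\xi(X+\varphi(X)Y)}-e^{-\xi^2}\bigr|
=\Bigl|\E\Bigl[e^{i\xi X_n}\bigl(e^{-\xi^2m(X_n)/2}-e^{-\xi^2V_n/2}\bigr)\Bigr]\Bigr|
\le\frac{\xi^2}{2}\,\varepsilon_n.
\]
Letting $n\to\infty$, we conclude that $X+\varphi(X)\cdot Y\sim\mN(0,2)$.
\end{proof}

\section{Tools: The heat operator and fast oscillations}\label{s:tools}

\subsection{Perturbations that preserve the constraints}
The kernel in (iii) solves the heat equation. This suggests perturbing $\rho$ by means of the operator
\[
D=(\partial_x^2+2\partial_v)\,\partial_x.
\]

\begin{lemma}\label{l:null}
Let $\rho$ be admissible, and let $z\in C_c^\infty(\Omega)$ satisfy $\int z(x,v)\dd v=0$ for all $x$. Then $\rho+Dz$ satisfies \textup{(i)}, \textup{(ii)} and \textup{(iii)}.
\end{lemma}

\begin{proof}
For (i), we have $\int Dz\dd v=\partial_x^3\int z\dd v+2\partial_x\int\partial_vz\dd v=0$. For (ii), we have $\int Dz\dd x=0$, because $Dz$ is the $x$-derivative of a compactly supported function. For (iii), the function $F(x,v)=e^{i\xi x-\xi^2v/2}$ satisfies $\partial_x^2F=2\partial_vF$, so integration by parts gives
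\[
\iint F\,Dz\dd x\dd v=\iint(\partial_x^2F-2\partial_vF)\,\partial_xz\dd x\dd v=0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:step}}
The idea is to shift mass towards larger $v$ where $\cos(Nx)>0$, and towards smaller $v$ where $\cos(Nx)<0$. At high frequency the term $\partial_x^3$ dominates in $D$, so such a perturbation is, up to a small error, of the form allowed by Lemma~\ref{l:null}.

\smallskip
\noindent\emph{The amplitude.}
For a measurable function $\psi$ with $0\le\psi\le\rho$, put
\[
Q(\psi)=\iiint\frac{(v-w)^2}{2p_1(x)}\,\psi(x,v)\,\psi(x,w)\dd v\dd w\dd x.
\]
A variance is half the mean square difference of two independent copies. Applied to the conditional law of $V$ given $X=x$, this gives $\Delta(\rho)=Q(\rho)$, which is positive. Multiply $\rho$ by cutoff functions in $C_c^\infty(\Omega)$, with values in $[0,1]$, that tend to $1$ pointwise on $\Omega$. By dominated convergence, we find $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le\rho$ and $Q(\psi)\ge\Delta(\rho)/2$. Let $K\subset\Omega$ be its support, and define
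\[
\sigma(x,v)=\frac{\psi(x,v)}{4p_1(x)}\int(v-w)\,\psi(x,w)\dd w,\qquad
g(x)=\frac1{p_1(x)}\int v\,\sigma(x,v)\dd v.
\]
The function $\sigma$ is smooth and supported in $K$. Moreover,
\begin{equation}\label{eq:sigma}
|\sigma|\le\frac\rho2,\qquad \int\sigma(x,v)\dd v=0,\qquad
\|g\|\ge\int g\dd\gamma=\frac{Q(\psi)}4\ge\frac{\Delta(\rho)}8.
\end{equation}
The first relation follows from $|v-w|\le2$ and $\int\psi(x,w)\dd w\le p_1(x)$. The second holds because $v-w$ is antisymmetric. For the third, symmetrizing in $(v,w)$ replaces $v(v-w)$ by $\frac12(v-w)^2$.

\smallskip
\noindent\emph{The oscillation.}
Put
\[
z_N(x,v)=-N^{-3}\sigma(x,v)\sin(Nx),\qquad \rho^{N}=\rho+Dz_N.
\]
By \eqref{eq:sigma} and Lemma~\ref{l:null}, the function $\rho^N$ satisfies (i), (ii) and (iii). When we expand $Dz_N$ by the Leibniz rule, the only term not carrying a negative power of $N$ is the one where three $x$-derivatives fall on the sine. Therefore
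\begin{equation}\label{eq:expand}
\rho^{N}=\rho+\sigma\cos(Nx)+r_N,\qquad \operatorname{supp}r_N\subset K,\qquad \sup|r_N|=O(1/N).
\end{equation}
Outside $K$ we have $\rho^N=\rho$. On $K$ we have $\rho^N\ge\frac12\min_K\rho-\sup|r_N|$, which is positive for large $N$. As $\rho^N$ is also smooth on $\Omega$, it is admissible for all large $N$.

\smallskip
\noindent\emph{The effect on the conditional mean.}
Since $1/p_1(x)$ is bounded on $K$, formula \eqref{eq:expand} gives
\[
h^{N}(x)=g(x)\cos(Nx)+O(1/N)
\]
uniformly in $x$. For $f\in L^2(\gamma)$, the function $fgp_1$ is integrable, so $\langle h^N,f\rangle\to0$ by the Riemann--Lebesgue lemma. The same lemma and the identity $\cos^2(Nx)=\frac12(1+\cos(2Nx))$ give
\[
\lim_{N\to\infty}\|h^{N}\|=\frac{\|g\|}{\sqrt2}\ge\frac{\Delta(\rho)}{8\sqrt2}>\frac{\Delta(\rho)}{12}.
\]
Hence $\|h^N\|\ge\Delta(\rho)/12$ for all large $N$. This proves Proposition~\ref{p:step}, and with it Theorem~\ref{t:main}.\qed

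\begin{remark}
Although the proof does not use this, the density $\rho_0$ can be read in the Brownian language of \cite{DRVY,KK}. Put $t=2-v$ and $u(t,x)=(1-t/2)\,p_{\min(t,2-t)}(x)$. Then $\rho_0(x,2-t)=(\frac12\partial_x^2-\partial_t)u(t,x)$ on $\Omega$. So $u$ plays the role of the density of the paths not yet stopped at time $t$, and $\rho_0$ records where and when they stop.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BB}
E.~Bayraktar and T.~Bernhardt,
\emph{On the continuity of the Root barrier},
arXiv:2010.14695.

\bibitem{DS1}
C.~De Lellis and L.~Sz\'ekelyhidi Jr.,
\emph{The Euler equations as a differential inclusion},
Ann. of Math. (2) \textbf{170} (2009), 1417--1436.

\bibitem{DS2}
C.~De Lellis and L.~Sz\'ekelyhidi Jr.,
\emph{On admissibility criteria for weak solutions of the Euler equations},
Arch. Ration. Mech. Anal. \textbf{195} (2010), 225--260.

\bibitem{DRVY}
B.~de Meyer, B.~Roynette, P.~Vallois and M.~Yor,
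\emph{On independent times and positions for Brownian motions},
Rev. Mat. Iberoam. \textbf{18} (2002), 541--586.

\bibitem{Eldan}
R.~Eldan,
\emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme},
Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem{KK}
V.~Kleptsyn and A.~Kurtzmann,
\emph{A counterexample to the Cantelli conjecture through the Skorokhod embedding problem},
Ann. Probab. \textbf{43} (2015), 2250--2281; arXiv:1202.2250.

\bibitem{Nash}
J.~Nash,
\emph{$C^1$ isometric imbeddings},
Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{NN}
N.~N.~Nguyen and X.~Nguyen,
\emph{Identifiability of infinite location-scale Gaussian mixtures},
arXiv:2611.29836.

\bibitem{Root}
D.~H.~Root,
\emph{The existence of certain stopping times on Brownian motion},
Ann. Math. Statist. \textbf{40} (1969), 715--718.

\end{thebibliography}

\end{document}
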